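\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\PPCF}{\mathsf{PPCF}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}

\title{On Quantitative $\lambda$-Theories of Probabilistic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantitative $\lambda$-theories require application to be non-expansive for the maximum metric. This seems incompatible with probabilistic choice, since contexts amplify differences by copying. We show that the two can be combined without restricting either programs or contexts. For probabilistic Idealized Algol, with recursion and at all types, we construct a quantitative $\lambda$-theory whose distance is within a factor $12$ of the context distance, and we determine which programs are at maximal distance. We then prove that a single axiom on coins is complete for this theory, relative to contextual approximation. Finally, we show that local state is needed: on probabilistic PCF, no quantitative $\lambda$-theory is even uniformly equivalent to the context distance.
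\end{abstract}

\section{Introduction}

A probabilistic program is often replaced by one that is only close to it. An ideal sampler gives way to a slightly biased one, or an exact routine to one that occasionally fails. Program equivalence says nothing about such a replacement. Its natural substitute is the \emph{context distance} $\delta(M,N)$, the largest difference in termination probability that a context can produce between $M$ and $N$ \cite{CDL15,CDL17}. This distance is canonical, but it is hard to bound, because its definition ranges over all contexts.

For first-order terms, Mardare, Panangaden and Plotkin \cite{MPP} showed that distances between probability distributions can be derived by a quantitative form of equational reasoning. Dal Lago, Honsell, Lenisa and Pistone \cite{DHLP} carried this framework over to the $\lambda$-calculus. Their \emph{quantitative $\lambda$-theories} rest on the rule (NExp): if $M$ is within $\eps$ of $N$, and $P$ is within $\eps$ of $Q$, then $MP$ is within $\eps$ of $NQ$. Thus errors never add up, however often an argument is copied. They found that this rule makes non-discrete models scarce, and they left open the treatment of probabilistic choice.

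At first sight that case is hopeless. A context can toss a coin as often as it likes, so two terminating coins with different biases are at context distance $1$. For the same reason, the axioms of \cite{MPP} identify all programs once copying is allowed (Example~\ref{ex:collapse}). The usual responses are to control copying by types \cite{RP,Gav,DN}, or to weaken the contexts \cite{Ehr}. There is also a second difficulty. The triangle inequality bounds the effect of $n$ replacements by the \emph{sum} of $n$ context distances, whereas (NExp) asks for their \emph{maximum}.

Our starting point is that a program which may diverge cannot be sampled for free: every use of it puts the whole experiment at risk. The resulting limit on amplification is captured by the Schwarz--Pick lemma, once probabilities are allowed to take complex values. This leads to the following results.

\smallskip\noindent
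(i) For probabilistic Idealized Algol, that is, probabilistic PCF with local state, we construct a quantitative $\lambda$-theory $k$ such that
\[
\delta\ \le\ k\ \le\ 12\,\delta
\]
at all types (Theorem~\ref{thm:equiv}). Hence any number of simultaneous replacements, each of context distance at most $\eps$, moves a program by at most $12\eps$. We also characterize the pairs of programs at context distance $1$ (Theorem~\ref{thm:trivial}). The metric is defined in Section~\ref{sec:metric} and compared with $\delta$ in Section~\ref{sec:algol}.

\smallskip\noindent
(ii) We give a sound and complete proof system for $k$, relative to contextual approximation (Theorem~\ref{thm:complete}). Its only quantitative axiom compares two coins that may diverge. Up to a constant, every bound on the context distance between higher-order programs thus follows from bounds on coins. See Section~\ref{sec:complete}.

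\smallskip\noindent
(iii) We prove that (i) fails without state. Probabilistic PCF does carry non-discrete quantitative $\lambda$-theories, as does the untyped probabilistic $\lambda$-calculus (Corollary~\ref{cor:pure}). However, in probabilistic PCF, $n$ replacements of context distance $2/n$ can move a program by a constant. So no quantitative $\lambda$-theory is uniformly equivalent to its context distance (Theorem~\ref{thm:pcf}). See Section~\ref{sec:pcf}.

\section{Preliminaries on Programs and Distances}\label{sec:prelim}

We consider two call-by-name languages. \emph{Probabilistic PCF} \cite{DE,EPT}, written $\PPCF$, is the simply typed $\lambda$-calculus over $\nat$ with numerals, $\mathsf{succ}$, $\mathsf{pred}$, a zero test $\mathsf{ifz}$, and fixed points at all types. It has a construct $\mathsf{let}$, which evaluates a term of type $\nat$ once and binds the result, and a choice $M\oplus_pN$ at type $\nat$, which behaves as $M$ with probability $p$ and as $N$ otherwise. \emph{Probabilistic Idealized Algol} \cite{DH}, written $\PA$, adds the types $\mathsf{com}$ and $\mathsf{var}$, with assignment, dereferencing, sequencing, local variables and the constructor $\mathsf{mkvar}$.

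We regard all these constructs as constants of suitable types, and write $\Omega$ for a divergent term. As in \cite{MPP}, the bias $p\in[0,1]$ is any real. The semantic results that we quote are stated for fair or rational coins. They extend to real biases, because every coin is the supremum of a chain of definable partial coins, and the operational and denotational semantics are both continuous.

Let $\Pr(M)$ be the probability that a closed term $M:\nat$ terminates.

\begin{definition}[Context Distance]
For terms $M,N$ of the same type,
\[
\delta(M,N)=\sup_C\,\bigl|\Pr(C[M])-\Pr(C[N])\bigr|,
\]
where $C$ ranges over the closing contexts of type $\nat$ of the language under consideration.
\end{definition}

Contexts can bind variables, so $\delta(M,N)=\delta(\lambda\vec x.M,\lambda\vec x.N)$.

\begin{definition}[Quantitative $\lambda$-Theory]\label{def:theory}
A \emph{quantitative $\lambda$-theory} is a family $d$ of pseudometrics with values in $[0,1]$, one on the possibly open terms of each type, such that $\beta\eta$-convertible terms are at distance $0$ and
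\[
\text{(NExp)}\quad d(MP,NQ)\le\max\{d(M,N),d(P,Q)\},\qquad
(\xi)\quad d(\lambda x.M,\lambda x.N)\le d(M,N).
\]
\end{definition}

By induction on a context $C$ with any number of holes,
\begin{equation}\label{eq:holes}
d\bigl(C[M_1,\dots,M_n],C[N_1,\dots,N_n]\bigr)\le\max_i d(M_i,N_i).
\end{equation}

\begin{remark}
Definition~\ref{def:theory} presents the extensional theories of \cite{DHLP} through their distance functions, with all free variables locally quantified. The quantitative $\lambda$-algebras of \cite{DHLP} carry, at function types, the distance
\[
\Xi(M,N)=\inf\{\eps\mid d(MP,NQ)\le\max\{\eps,d(P,Q)\}\text{ for all }P,Q\}.
\]
The open terms meet this requirement. Indeed $\Xi\le d$ by (NExp), and for a fresh $x$ we have $d(M,N)\le d(Mx,Nx)\le\Xi(M,N)$ by $(\eta)$ and $(\xi)$.
\end{remark}

\begin{example}\label{ex:collapse}
The axiom of \cite{MPP} for total variation says that $M\oplus_\eps P$ is within $\eps$ of $N\oplus_\eps P$. Suppose that $d$ satisfies it and identifies contextually equivalent terms, and let $c_p=0\oplus_p1$. Then $d(c_{1-\eps},0)\le\eps$. Apply the function that samples its argument $n$ times, and returns $0$ if all samples are $0$ and $1$ otherwise. This gives $d(c_{(1-\eps)^n},0)\le\eps$. The axiom also gives $d(c_{(1-\eps)^n},1)\le(1-\eps)^n$. Hence $d(0,1)=0$, and by using conditionals $d$ vanishes everywhere. This is the amplification phenomenon of \cite{CDL17}.
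\end{example}

\section{A Metric on Probabilistic Coherence Spaces}\label{sec:metric}

In this section we equip probabilistic coherence spaces \cite{DE} with a metric for which all morphisms are non-expansive. We write $\DD$ for the open unit disc and $\TT$ for the unit circle. The modulus $|x|$ of a complex vector is taken coordinatewise.

\begin{definition}[Probabilistic Coherence Space]
A \emph{probabilistic coherence space} (PCS) over a countable set $W$ is a set
\[
P=\Bigl\{x\in\mathbb R_{\ge0}^W\ \Big|\ \sum_ia_ix_i\le1\text{ for all }a\in\mathcal A\Bigr\},
\]
where $\mathcal A\subseteq\mathbb R_{\ge0}^W$, such that each coordinate is bounded on $P$. A \emph{morphism} $P\to Q$ is a map whose coordinates are power series with non-negative coefficients.
\end{definition}

We omit the usual requirement that no coordinate vanish on $P$, which plays no role here. A PCS is convex, downward closed, and closed under coordinatewise limits. The cartesian product of two PCSs is a PCS. Basic examples are $[0,1]$, the triangle $\Delta=\{(p,q)\in\mathbb R_{\ge0}^2\mid p+q\le1\}$, and the subprobability distributions on $\mathbb N$. The total mass $\|\mu\|$ is a morphism from the latter to $[0,1]$.

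\begin{definition}[Kobayashi Distance]
A \emph{disc} in $P$ is a map $\varphi:\DD\to\mathbb C^W$ with holomorphic coordinates such that $|\varphi(\zeta)|\in P$ for all $\zeta$. For $x,y\in P$ we put
\begin{align*}
k(x,y)&=\inf\{r\in(0,1)\mid \varphi(0)=x\text{ and }\varphi(r)=y\text{ for some disc }\varphi\},\\
\gamma(x,y)&=\inf\{\eps>0\mid\ |x+\zeta(y-x)|\in P\text{ for all }\zeta\in\mathbb C\text{ with }|\zeta|\le1/\eps\}.
\end{align*}
An empty infimum is $1$ in the first line and $\infty$ in the second.
\end{definition}

The function $k$ is the bounded form of the Kobayashi distance \cite{Kob}, adapted to closed balls. The function $\gamma$ is an explicit bound for it, obtained from affine discs.

\begin{lemma}\label{lem:k}
Let $P$ be a PCS.
\begin{enumerate}
\item[(a)] If $k(x,y)<r<1$, some disc has $\varphi(0)=x$ and $\varphi(r)=y$. Moreover $k\le\gamma$.
\item[(b)] On $[0,1]$ we have $k(p,q)\ge|p-q|$.
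\item[(c)] $k$ is a metric, and the relation $k(x,y)<1$ is transitive.
\item[(d)] If $x_n\to x$ and $y_n\to y$ coordinatewise, and $k(x_n,y_n)\le\eps$ for all $n$, then $k(x,y)\le\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A disc that reaches $y$ at $r_1<r$ can be precomposed with $\zeta\mapsto\zeta r_1/r$. If $\gamma(x,y)<r<1$, then $x+(\zeta/r)(y-x)$ is a disc.

(b) A disc in $[0,1]$ is constant or maps into $\DD$. The Schwarz--Pick lemma gives $|p-q|\le r(1-pq)\le r$.

(c) Constant discs give $k(x,x)=0$. Applying (b) to a rescaled coordinate shows that $k(x,y)=0$ implies $x=y$. Symmetry follows by precomposing with $\zeta\mapsto(r-\zeta)/(1-r\zeta)$.

For the rest we use an argument of Lempert \cite{Lem}. Let $k(x,y)<r<1$ and $k(y,z)<r'<1$, and put $s=(r+r')/(1+rr')$. Then $r<s<1$ and $s\le r+r'$, so it suffices to prove $k(x,z)\le s$. Take a disc $\varphi$ with $\varphi(0)=x$ and $\varphi(r)=y$. By (a), after precomposing with $\zeta\mapsto(\zeta-r)/(1-r\zeta)$, there is also a disc $\psi$ with $\psi(r)=y$ and $\psi(s)=z$. Put
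\[
\ell(\zeta)=\frac{(\zeta-s)(\zeta-1/s)}{(\zeta-r)(\zeta-1/r)},\qquad \chi=\psi+\ell\cdot(\varphi-\psi).
\]
The pole at $r$ cancels, so $\chi$ is holomorphic, with $\chi(0)=x$ and $\chi(s)=z$. On $\TT$,
\[
\ell(e^{i\theta})=\frac{s+1/s-2\cos\theta}{r+1/r-2\cos\theta}\in(0,1).
\]
For $a\in\mathcal A$, every finite partial sum of $\sum_ia_i|\chi_i|$ is subharmonic. It is bounded by $|\ell|+|1-\ell|$, which tends to $1$ at $\TT$. By the maximum principle, $\chi$ is a disc.

(d) Fix $r\in(\eps,1)$ and take discs with $\varphi_n(0)=x_n$ and $\varphi_n(r)=y_n$. Each coordinate is uniformly bounded. By Montel's theorem and a diagonal argument, a subsequence converges coordinatewise to a disc, which joins $x$ to $y$.
\end{proof}

\begin{proposition}\label{prop:nexp}
Every morphism $f:P_1\times\dots\times P_n\to Q$ satisfies
\[
k\bigl(f(x_1,\dots,x_n),f(y_1,\dots,y_n)\bigr)\le\max_jk(x_j,y_j).
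\]
\end{proposition}

\begin{proof}
Let $\max_jk(x_j,y_j)<r<1$. By Lemma~\ref{lem:k}(a), all $n$ pairs are joined by discs with the same parameter $r$. Together these form a disc $\varphi$ in the product. The coefficients of $f$ are non-negative, so the series $f(\varphi(\zeta))$ converges absolutely, and its partial sums are dominated by $f(|\varphi(\zeta)|)\in Q$. In each coordinate they are therefore uniformly bounded, and the sum is holomorphic by Vitali's theorem. Hence $f\circ\varphi$ is a disc in $Q$.
\end{proof}

A \emph{PCS interpretation} of a calculus assigns a PCS $P_A$ to each type and a point $\sem M\in P_A$ to each closed term $M:A$. We require that $\sem M$ be invariant under $\beta\eta$-conversion, and that $\sem{MN}=\mathrm{app}(\sem M,\sem N)$ for morphisms $\mathrm{app}:P_{A\to B}\times P_A\to P_B$. The untyped calculus is the case of a single type.

\begin{proposition}\label{prop:theory}
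In any PCS interpretation of a calculus with inhabited types, the formula $k(M,N)=k(\sem{\lambda\vec x.M},\sem{\lambda\vec x.N})$, where $\vec x$ contains the free variables of $M$ and $N$, defines a quantitative $\lambda$-theory.
\end{proposition}

\begin{proof}
On closed terms, (NExp) holds by Proposition~\ref{prop:nexp}. So every closed term acts as a non-expansive function of its arguments, for the maximum metric. There are closed terms that permute the variables $\vec x$, add a dummy variable, or remove one. Hence the definition does not depend on $\vec x$, and $(\xi)$ holds with equality. Finally, $\lambda\vec x.MP$ converts to $S(\lambda\vec x.M)(\lambda\vec x.P)$, where $S=\lambda fg\vec x.f\vec x(g\vec x)$. This gives (NExp) for open terms.
\end{proof}

PCSs and their morphisms form a cartesian closed category with a reflexive object \cite{DE}. In the resulting interpretations, two terms have the same denotation exactly when they are contextually equivalent. This is proved in \cite{EPT} for $\PPCF$, and in \cite{CP,LP} for the untyped probabilistic $\lambda$-calculus, where one observes head normalization.

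\begin{corollary}\label{cor:pure}
Both $\PPCF$ and the untyped probabilistic $\lambda$-calculus have a non-discrete quantitative $\lambda$-theory in which distance $0$ is contextual equivalence.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:theory}. If $M$ is closed and $\sem M\ne0$, the disc $\zeta\mapsto\zeta\sem M$ shows that $0<k(\Omega,M\oplus_p\Omega)\le p$ for $0<p<1$.
\end{proof}

\section{The Context Distance of Probabilistic Algol}\label{sec:algol}

We now show that, for $\PA$, the distance $k$ loses only a constant factor with respect to $\delta$.

\paragraph{The Game Model.}
We use the model of Danos and Harmer \cite{DH}, which extends that of Abramsky and McCusker \cite{AM}. A \emph{thread} of a type $A$ is a legal play of the arena of $A$ with at most one initial move. Legal plays are alternating justified sequences, begun by Opponent, that satisfy visibility and bracketing. We count the justification pointer as part of a move. A thread is \emph{complete} if its initial question has been answered, and it then has no proper extension. Let $W_A$ be the countable set of complete threads.

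A (single-threaded) \emph{strategy} is a function $\sigma$ from threads of even length to $[0,1]$ that takes the value $1$ on the empty thread and satisfies
\[
\textstyle\sum_b\sigma(sab)\le\sigma(s)\qquad\text{for every thread $sa$ of odd length.}
\]
Let $P_A$ be the set of restrictions of strategies to $W_A$. Every closed term $M:A$ denotes a strategy, whose restriction we write $\sem M\in P_A$. We need the following facts. The first two are from \cite{DH} and the third is from \cite{AM}.

\begin{description}
\item[(G1) Composition.] $\sem M$ is invariant under $\beta\eta$-conversion, and $\sem{MN}=\mathrm{app}(\sem M,\sem N)$, where $\mathrm{app}:P_{A\to B}\times P_A\to P_B$ is given by
\[
\mathrm{app}(f,x)_t=\sum_uf_u\,x_{t_1}\cdots x_{t_m}.
\]
Here $u$ ranges over the complete threads of $A\to B$ whose restriction to $B$ is $t$, and $t_1,\dots,t_m$ are the complete threads whose interleaving is the restriction of $u$ to $A$.
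\item[(G2) Adequacy.] The complete threads of $\nat$ are the plays $qn$ with $n\in\mathbb N$, and a closed $M:\nat$ evaluates to $n$ with probability $\sem M_{qn}$.
\item[(G3) Definability.] Every $\{0,1\}$-valued strategy with finite support agrees on complete threads with the denotation of a closed term.
\end{description}

\begin{definition}[Test]
A \emph{test} is a finite set $T\subseteq W_A$ such that any two distinct elements of $T$ first differ at a move of Player.
\end{definition}

\begin{lemma}\label{lem:tests}
A vector $x\in\mathbb R_{\ge0}^{W_A}$ lies in $P_A$ iff $\sum_{t\in T}x_t\le1$ for every test $T$. Moreover, for every test $T=\{t_1,\dots,t_m\}$ there is a closed term $D_T:A\to\nat$ such that $D_TM$ returns $j$ with probability $\sem M_{t_j}$, for $1\le j\le m$, and otherwise diverges.
\end{lemma}

\begin{proof}
Let $\sigma$ be a strategy. All elements of $T$ that properly extend an even thread $s$ continue with the same move of Opponent. By downward induction on $s$, the sum of $\sigma$ over the elements of $T$ extending $s$ is at most $\sigma(s)$. For the empty thread, this is the required inequality.

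Conversely, for non-empty $s$ let $\sigma(s)$ be the supremum of $\sum_{t\in T}x_t$ over the tests whose elements all extend $s$. For fixed $sa$, a finite union of tests lying above distinct threads $sab$ is a test. Hence $\sigma$ is a strategy, and it restricts to $x$.

Finally, the even prefixes of the threads $q\,t_j\,j$ of $A\to\nat$ form a deterministic strategy, because the players exchange roles in $A$. Apply (G3), (G1) and (G2).
\end{proof}

Thus $P_A$ is a PCS, and (G1) makes the game model a PCS interpretation. From now on, $k$ and $\gamma$ on terms of $\PA$ refer to this interpretation, open terms being closed by abstraction.

\paragraph{Contexts with Phases.}
Fix closed terms $M,N:A$, and let $x=\sem M$ and $y=\sem N$. A \emph{phase pair} is a pair of complex numbers
\[
z=\sum_{t\in T}c_tx_t,\qquad w=\sum_{t\in T}c_ty_t,
\]
where $T$ is a test and $c_t\in\TT$. Put $X=\sum_{t\in T}x_t$ and $Y=\sum_{t\in T}y_t$, so that $|z|\le X\le1$ and $|w|\le Y\le1$.

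Programs cannot have complex probabilities, but contexts can observe phase pairs. Given $n\ge1$ and $\omega\in\TT$, let $C_{n,\omega}$ be the context that runs $D_T[\cdot]$ $n$ times and, if the threads observed are $t_1,\dots,t_n$, terminates with probability $\frac12(1+\Rea(\omega c_{t_1}\cdots c_{t_n}))$. Then
\begin{equation}\label{eq:phase}
\Pr(C_{n,\omega}[M])=\tfrac12\bigl(X^n+\Rea(\omega z^n)\bigr),\qquad
\Pr(C_{n,\omega}[N])=\tfrac12\bigl(Y^n+\Rea(\omega w^n)\bigr).
\end{equation}

\begin{lemma}\label{lem:phase}
If $|z-w|\le L(1-z)$ for all phase pairs with $z\in[0,1]$, then $\gamma(x,y)\le L$.
\end{lemma}

\begin{proof}
Multiplying all $c_t$ by a common phase, we get $|z-w|\le L(1-|z|)$ for all phase pairs. Let $L|\zeta|\le1$ and let $T$ be a test. For a suitable choice of the $c_t$,
\[
\sum_{t\in T}|x_t+\zeta(y_t-x_t)|=z+\zeta(w-z)\le|z|+|\zeta|L(1-|z|)\le1 .
\]
Now use Lemma~\ref{lem:tests}.
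\end{proof}

\begin{theorem}[Full Abstraction up to a Constant]\label{thm:equiv}
The distance $k$ is a quantitative $\lambda$-theory on $\PA$. For all terms $M,N$ of the same type,
\[
\delta(M,N)\le k(M,N)\le\min\{1,\gamma(M,N)\}\le12\,\delta(M,N).
\]
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop:theory}. For the inequalities we may assume that $M$ and $N$ are closed. By (G1) and (G2), $\Pr(C[M])=\|\mathrm{app}(\sem{\lambda f.C[f]},x)\|$. So Proposition~\ref{prop:nexp} and Lemma~\ref{lem:k}(b) give the first inequality. The second is Lemma~\ref{lem:k}(a).

For the third, write $\delta=\delta(M,N)$ and assume $\delta<1/12$. Let $(z,w)$ be a phase pair with $z\in[0,1]$. Subtracting \eqref{eq:phase} for $-\omega$ from \eqref{eq:phase} for $\omega$ gives $|\Rea(\omega(z^n-w^n))|\le2\delta$. Since $\omega$ is arbitrary, $|z^n-w^n|\le2\delta$ for all $n\ge1$. Hence, for $0\le\rho<1$,
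\[
\frac{|z-w|}{(1-\rho z)\,|1-\rho w|}=\Bigl|\sum_{n\ge1}(z^n-w^n)\rho^{n-1}\Bigr|\le\frac{2\delta}{1-\rho}.
\]
Take $\rho=z$, or let $\rho\to1$ if $z=1$. We obtain
\[
|z-w|\le4\delta\,|1-zw|\le4\delta\bigl(2(1-z)+|z-w|\bigr).
\]
As $1-4\delta\ge2/3$, this gives $|z-w|\le12\delta(1-z)$, and Lemma~\ref{lem:phase} applies.
\end{proof}

Together with \eqref{eq:holes}, the theorem gives a bound that does not depend on the number of replacements.

\begin{corollary}\label{cor:hybrid}
For every context $C$ of $\PA$ with $n$ holes,
\[
\delta\bigl(C[M_1,\dots,M_n],C[N_1,\dots,N_n]\bigr)\le12\max_i\delta(M_i,N_i).
\]
\end{corollary}

The proof also yields a quantitative context lemma. The contexts $C_{n,\omega}$ only repeat one fixed test independently, and they already attain $\delta/12$. Adaptive and nested uses of a program can therefore gain at most a constant factor.

\begin{example}\label{ex:coins}
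For $(p,q)\in\Delta$, let $[p,q]$ be a term that returns $0$ with probability $p$, returns $1$ with probability $q$, and otherwise diverges. Consider a fair coin and a biased one, both failing with probability $c>0$:
\[
F=\bigl[\tfrac{1-c}2,\tfrac{1-c}2\bigr],\qquad
F'=\bigl[(1-c)(\tfrac12+\beta),(1-c)(\tfrac12-\beta)\bigr].
\]
Since $|\frac12+\zeta\beta|+|\frac12-\zeta\beta|\le1+2|\zeta\beta|^2$, we get $\gamma(F,F')\le|\beta|\sqrt{2/c}$. With $c=\beta=10^{-4}$, no context separates $F$ from $F'$ by more than $0.015$, however often it tosses them.
\end{example}

\paragraph{Programs at Maximal Distance.}
A bound with a constant factor does not tell us when amplification succeeds completely. The same contexts answer this question exactly.

\begin{theorem}[Trivialization]\label{thm:trivial}
For terms $M,N$ of $\PA$ of the same type, the following are equivalent: \textup{(a)} $\delta(M,N)<1$; \textup{(b)} $\gamma(M,N)$ and $\gamma(N,M)$ are finite; \textup{(c)} $k(M,N)<1$.
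\end{theorem}

\begin{proof}
Again we assume that $M$ and $N$ are closed. (c) implies (a) by Theorem~\ref{thm:equiv}.

(b) implies (c). Let $v=y-x$, and choose $R>0$ such that $|x+\zeta v|$ and $|y+\zeta v|$ lie in $P_A$ for $|\zeta|\le R$. By convexity, the same holds with any point of the segment from $x$ to $y$ in place of $x$. Divide the segment into $m>1/R$ equal parts. Consecutive points are at distance at most $1/(mR)<1$, and Lemma~\ref{lem:k}(c) applies.

(a) implies (b). Write $\delta=\delta(M,N)$. We first find $K$ such that, for all contexts $C$,
\begin{equation}\label{eq:harnack}
1-\Pr(C[N])\le K\bigl(1-\Pr(C[M])\bigr).
\end{equation}
Let $a=1-\Pr(C[M])$ and $b=1-\Pr(C[N])$, and assume $b>0$. Running $C$ $n$ times in sequence gives
\[
\delta\ge(1-a)^n-(1-b)^n\ge1-na-\frac1{1+nb}.
\]
Put $L=2/(1-\delta)$ and $n=\lceil L/b\rceil\le(L+1)/b$. Then $(L+1)a/b\ge(1-\delta)/2$, so $K=L(L+1)$ satisfies \eqref{eq:harnack}.

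Now let $(z,w)$ be a phase pair with $z\in[0,1]$. Apply \eqref{eq:harnack} to $C_{n,1}$, and use \eqref{eq:phase} with $Y\le1$ and $X\ge z$. This gives
\[
1-\Rea w^n\le2K(1-z^n)\le2Kn(1-z).
\]
Multiplying by $\rho^n$ and summing over $n$, we get
\[
\frac1{1-\rho}-\Rea\frac1{1-\rho w}\le\frac{2K(1-z)}{(1-\rho)^2}\qquad(0\le\rho<1).
\]
If $w\ne1$, choose $\rho$ with $1-\rho=|1-w|/4$. Then $|1-\rho w|\ge3(1-\rho)$, so the left side is at least $\frac2{3(1-\rho)}$. Hence $|1-w|\le12K(1-z)$, which also holds if $w=1$. So $|z-w|\le(12K+1)(1-z)$, and $\gamma(x,y)$ is finite by Lemma~\ref{lem:phase}. By symmetry, so is $\gamma(y,x)$.
\end{proof}

\section{A Complete Quantitative $\lambda$-Theory}\label{sec:complete}

In this section we replace the axiom of Example~\ref{ex:collapse} by one that survives copying, and we prove that it generates $k$. For closed terms, write $M_n\uparrow M$ if $\Pr(C[M_n])$ increases to $\Pr(C[M])$ for every context $C$.

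\begin{definition}[The Theory $\mathcal U$]
The judgments of $\mathcal U$ have the form $M\simeq_\eps N$, where $M,N$ are terms of $\PA$ of the same type and $\eps\ge0$ is real. They are generated by the following rules.
\begin{description}\setlength{\itemsep}{0pt}
\item[(Conv)] $M\simeq_0N$ if $M=_{\beta\eta}N$.
\item[(Top)] $M\simeq_1N$.
\item[(Symm)] If $M\simeq_\eps N$, then $N\simeq_\eps M$.
\item[(Triang)] If $M\simeq_\eps N$ and $N\simeq_{\eps'}P$, then $M\simeq_{\eps+\eps'}P$.
\item[(Max)] If $M\simeq_\eps N$ and $\eps\le\eps'$, then $M\simeq_{\eps'}N$.
\item[(Arch)] If $M\simeq_{\eps'}N$ for all $\eps'>\eps$, then $M\simeq_\eps N$.
\item[(NExp)] If $M\simeq_\eps N$ and $P\simeq_\eps Q$, then $MP\simeq_\eps NQ$.
\item[($\xi$)] If $M\simeq_\eps N$, then $\lambda x.M\simeq_\eps\lambda x.N$.
\item[(Lim)] If $M_n\uparrow M$, $N_n\uparrow N$, and $M_n\simeq_\eps N_n$ for all $n$, then $M\simeq_\eps N$.
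\item[(Coin)] $[p,q]\simeq_\eps[p',q']$ if $k((p,q),(p',q'))\le\eps$ in $\Delta$.
\end{description}
\end{definition}

The first eight rules just express Definition~\ref{def:theory}. The rule (Lim) imports the qualitative theory of $\PA$: with constant sequences, it puts contextually equivalent terms at distance $0$. Some non-effective rule is unavoidable, as contextual equivalence is not recursively enumerable. All quantitative information comes from (Coin), since the other rules are satisfied by the discrete metric on contextual equivalence classes.

\begin{theorem}[Soundness and Completeness]\label{thm:complete}
$M\simeq_\eps N$ is derivable in $\mathcal U$ iff $k(M,N)\le\eps$. In particular, derivability implies $\delta(M,N)\le\eps$, and $M\simeq_{12\delta(M,N)}N$ is always derivable.
\end{theorem}

For completeness we must write two given strategies as one deterministic program that tosses coins, with corresponding coins within $\eps$ of each other. The difficulty is that a denotation only gives the probabilities of complete threads. It does not say at which moves divergence occurs, and the risk of divergence has to be distributed so that it covers the difference at \emph{every} move. Outer functions provide this distribution.

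Fix $r\in(0,1)$. Call a holomorphic function $g$ on $\DD$ \emph{regular} if it is real on $(-1,1)$, non-negative at $0$ and $r$, and $|g|$ extends continuously to $\overline\DD$ with no zeros on $\TT$. Then $|g(\bar\zeta)|=|g(\zeta)|$. Given a continuous $V:\TT\to(0,\infty)$ with $V(\bar\zeta)=V(\zeta)$, the \emph{outer function} of modulus $V$ \cite[Ch.~17]{Rud} is
\[
G(\zeta)=\exp\Bigl(\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\,\log V(e^{i\theta})\,d\theta\Bigr).
\]
It has no zeros and is positive on $(-1,1)$. Since $\log|G|$ is the Poisson integral of $\log V$, the function $G$ is regular and $|G|=V$ on $\TT$. The quotient of a regular function by $G$ is again regular.

\begin{lemma}\label{lem:dice}
Let $\psi_0,\dots,\psi_l$ be regular functions with $\sum_j|\psi_j|\le1$ on $\TT$. Then there are closed terms $E,E':\nat$ such that $E\simeq_rE'$ is derivable, $E$ returns $j\le l$ with probability $\psi_j(0)$, $E'$ returns $j\le l$ with probability $\psi_j(r)$, and both diverge otherwise.
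\end{lemma}

\begin{proof}
We use induction on $l$. If $l=0$, then $(\psi_0,0)$ is a disc in $\Delta$ by the maximum principle, and the claim is an instance of (Coin). If $l>0$, let $G$ be the outer function of modulus $\sum_{j\ge1}|\psi_j|$. The sum $|\psi_0|+|G|$ is subharmonic, continuous on $\overline\DD$, and at most $1$ on $\TT$. So $(\psi_0,G)$ is a disc in $\Delta$, and (Coin) gives $[\psi_0(0),G(0)]\simeq_r[\psi_0(r),G(r)]$. The induction hypothesis for $\psi_1/G,\dots,\psi_l/G$ gives terms $E_1\simeq_rE_1'$. Take
\[
E=\mathsf{ifz}\ [\psi_0(0),G(0)]\ \,0\ \,(\mathsf{succ}\,E_1),\qquad
E'=\mathsf{ifz}\ [\psi_0(r),G(r)]\ \,0\ \,(\mathsf{succ}\,E_1'),
\]
and apply (NExp).
\end{proof}

\begin{lemma}\label{lem:finite}
Let $F\subseteq W_A$ be finite and non-empty. Let $(\varphi_t)_{t\in F}$ be regular functions such that $\sum_{t\in T}|\varphi_t|\le1$ on $\TT$ for every test $T\subseteq F$. Then there are closed terms $M_F,N_F:A$ such that $M_F\simeq_rN_F$ is derivable, the denotations of both vanish outside $F$, and $\sem{M_F}_t=\varphi_t(0)$ and $\sem{N_F}_t=\varphi_t(r)$ for $t\in F$.
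\end{lemma}

\begin{proof}
Call \emph{position} any prefix of an element of $F$. We attach a regular function $G_s$ to each position $s$ of even length. If $s$ is empty, then $G_s=1$. If $s\in F$, then $G_s=\varphi_s$. Otherwise $G_s$ is the outer function of modulus
\[
V_s(\zeta)=\max\Bigl\{\sum_{t\in T}|\varphi_t(\zeta)|\ \Big|\ T\subseteq F\text{ is a test whose elements extend }s\Bigr\}.
\]

Let $sa$ be a position of odd length, and let $sab_0,\dots,sab_l$ be the positions that extend it by one move. A union of tests lying above the $sab_j$ is a test lying above $s$. Hence $\sum_j|G_{sab_j}|\le|G_s|$ on $\TT$; when $s$ is empty, this uses the hypothesis of the lemma. Since $s\notin F$, the function $G_s$ has no zeros. So Lemma~\ref{lem:dice} applies to the functions $G_{sab_j}/G_s$ and gives terms $E_{sa}\simeq_rE'_{sa}$.

Let $o_1,\dots,o_n$ list the odd positions. Consider the following deterministic strategy on $\nat\to\dots\to\nat\to A$, with $n$ arguments of type $\nat$. When the play in $A$ has reached $o_i$, it queries its $i$-th argument. On receiving the answer $j$, it plays the move $b_j$ listed for $o_i$. It has no other responses. Each query is justified by the initial move and is answered at once, so visibility and bracketing are preserved. The support is finite, and (G3) gives a term $U$ defining this strategy.

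Put $M_F=U\,E_{o_1}\cdots E_{o_n}$ and $N_F=U\,E'_{o_1}\cdots E'_{o_n}$. Then $M_F\simeq_rN_F$ by (NExp). By (G1), $\sem{M_F}$ vanishes outside $F$. If $t\in F$ has even prefixes $s_0,\dots,s_m=t$, then
\[
\sem{M_F}_t=\prod_{i=1}^m\frac{G_{s_i}(0)}{G_{s_{i-1}}(0)}=\varphi_t(0).
\]
The same computation at $r$ applies to $N_F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
The first eight rules are sound by Proposition~\ref{prop:theory}. (Coin) is sound because the inclusion $\Delta\to P_\nat$ is a morphism. For (Lim), the terms $D_{\{t\}}$ show that $M_n\uparrow M$ implies coordinatewise convergence of denotations, and Lemma~\ref{lem:k}(d) applies.

For completeness, (NExp) and (Conv) reduce the problem to closed terms, with denotations $x$ and $y$. If $x=y$, the terms are contextually equivalent and (Lim) applies. Otherwise, by (Top), (Max) and (Arch), it suffices to do the following: given $k(x,y)<r_1<r_2<1$, derive $M\simeq_rN$ for some $r\in(r_1,r_2)$.

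Take a disc $\chi$ with $\chi(0)=x$ and $\chi(r_1)=y$. Replacing it by $\frac12\bigl(\chi(\zeta)+\overline{\chi(\bar\zeta)}\bigr)$, we may assume that it is real on $(-1,1)$. Let $W'$ be the set of those $t$ for which $\chi_t$ is not identically zero. These coordinates have countably many zeros in all. Choose $r\in(r_1,r_2)$ such that none of the zeros has modulus $r_1/r$, and put $\varphi(\zeta)=\chi(\zeta r_1/r)$. Then $\varphi(0)=x$, $\varphi(r)=y$, the $\varphi_t$ with $t\in W'$ are regular, and $|\varphi(\zeta)|\in P_A$ for $\zeta\in\TT$.

Let $F_1\subseteq F_2\subseteq\cdots$ be finite non-empty sets with union $W'$. Lemma~\ref{lem:finite} gives $M_{F_n}\simeq_rN_{F_n}$, where the denotations of these terms increase to $x$ and $y$. By (G1), (G2) and monotone convergence, $M_{F_n}\uparrow M$ and $N_{F_n}\uparrow N$. So (Lim) gives $M\simeq_rN$. The last sentence of the theorem follows from Theorem~\ref{thm:equiv}.
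\end{proof}

\begin{remark}
Up to a constant, the axiom can be stated without complex numbers. Replace the side condition of (Coin) by $\delta([p,q],[p',q'])\le\eps$. By Theorem~\ref{thm:equiv}, the new system contains $\mathcal U$ and is sound for $k/12$. Its derivable distance therefore lies between $\delta/12$ and $12\delta$.
\end{remark}

\section{An Obstruction in the Absence of State}\label{sec:pcf}

State entered the proof of Theorem~\ref{thm:equiv} through the terms $D_T$, which record a whole interaction. We now show that this is not an artifact of the proof. Throughout this section, $\delta$ is the context distance of $\PPCF$.

\begin{theorem}\label{thm:pcf}
For every $n\ge8$ there are closed $\PPCF$ terms $M_i,N_i$ $(0\le i<n)$ of type $(\nat\to\nat)\to\nat\to\nat$, and a context $C$ with $n$ holes, such that
\[
\delta(M_i,N_i)\le\frac2n\ \text{ for all }i,\qquad
\Pr(C[N_0,\dots,N_{n-1}])-\Pr(C[M_0,\dots,M_{n-1}])\ge\frac1{22}.
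\]
Consequently, no quantitative $\lambda$-theory on $\PPCF$ is uniformly equivalent to $\delta$.
\end{theorem}

Uniform equivalence means that, at each type, a sequence of pairs has distances tending to $0$ for one pseudometric iff it does for the other. The last claim then follows from the first by \eqref{eq:holes}.

The idea is to use functions that square their argument. Repeated squaring passes through infinitely many scales, and the $i$-th pair differs at the $i$-th scale. A context without state cannot cheaply return to a scale it has left. So it cannot amplify the difference of one pair, but it can collect the differences of all $n$.

\paragraph{The Terms.}
We work in the standard PCS model of $\PPCF$ \cite{DE,EPT}. There $\nat$ denotes the subprobability distributions, and $A\to B$ denotes the morphisms, ordered coefficientwise. A term denotes a morphism of its environment, recursion is interpreted by suprema of chains, and $\Pr(M)=\|\sem M\|$. For $p\in[0,1]$, let $\underline p$ be the distribution with mass $p$ at $0$ and no other mass. For $h$ of type $\nat\to\nat$, put $h\ev p=\|h(\underline p)\|$. This is a power series in $p$ with non-negative coefficients, so it is non-decreasing and convex.

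Fix $0<\eta\le1/8$ and $u\in(0,1)$, and let $T(p)=u+(1-u)p$. Write $X;Y$ for the term that evaluates $X$, discards the result, and continues as $Y$. Put $X^2=X;X;0$ and $\mathsf TX=0\oplus_u(X;0)$. With
\[
H=h(x^2);0,\qquad H^+=h(\mathsf T(x^2));0,\qquad H^-=h((\mathsf Tx)^2);0,
\]
we define
\begin{align*}
M^u&=\lambda hx.\ H\oplus_{1-\eta}\bigl(H^-\oplus_{1/2}(x;H^+)\bigr),\\
N^u&=\lambda hx.\ H\oplus_{1-\eta}\bigl(H^+\oplus_{1/2}(x;H^-)\bigr).
\end{align*}
Both terms can only return $0$, and they depend on their second argument only through its mass, which we also call $x$. Their termination probabilities are
\[
M^u(h,x)=(1-\eta)h\ev{x^2}+\eta S^-(h,x),\qquad N^u(h,x)=(1-\eta)h\ev{x^2}+\eta S^+(h,x),
\]
where
\[
S^-(h,x)=\tfrac12\bigl(h\ev{T(x)^2}+x\,h\ev{T(x^2)}\bigr),\qquad
S^+(h,x)=\tfrac12\bigl(h\ev{T(x^2)}+x\,h\ev{T(x)^2}\bigr).
\]
By convexity $T(x)^2\le T(x^2)$. Hence $g(h,x):=h\ev{T(x^2)}-h\ev{T(x)^2}$ is non-negative, and
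\begin{equation}\label{eq:gap}
S^+(h,x)-S^-(h,x)=\tfrac12(1-x)\,g(h,x)\ge0.
\end{equation}

\paragraph{A Ternary Logical Relation.}
Let $\eps=2\eta$. We let $(\mu,\mu',\mu'')\in R_\nat$ iff
\[
\mu\le\mu',\qquad\mu\le\mu'',\qquad\|\mu'\|-\|\mu\|\le\eps(1-\|\mu''\|),\qquad\|\mu''\|\le T(\|\mu\|).
\]
We let $(f,f',f'')\in R_{A\to B}$ iff $f\le f''$ coefficientwise and $(f(a),f'(a'),f''(a''))\in R_B$ for all $(a,a',a'')\in R_A$.

\begin{lemma}\label{lem:fund}
The denotations of a $\PPCF$ term in three related environments are related.
\end{lemma}

\begin{proof}
The relation $R_\nat$ contains the diagonal. All first-order constructs, including $\mathsf{let}$, are instances of $(\mu,(\nu_j)_j)\mapsto\sum_j\mu_j\nu_j$, so we check that this operation preserves $R_\nat$. The two order conditions are clear. Let $m_j,m_j',m_j''$ be the masses of related $\nu_j,\nu_j',\nu_j''$. Then
\begin{align*}
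\sum\mu_j'm_j'-\sum\mu_jm_j&=\sum(\mu_j'-\mu_j)m_j'+\sum\mu_j(m_j'-m_j)\\
&\le\eps(1-\|\mu''\|)+\eps\sum\mu_j''(1-m_j'')=\eps\Bigl(1-\sum\mu_j''m_j''\Bigr).
\end{align*}
The last condition reads $1-\|\mu''\|\ge(1-u)(1-\|\mu\|)$. It is preserved because
\[
1-\sum\mu_j''m_j''\ge(1-\|\mu''\|)+\sum\mu_j(1-m_j'')\ge(1-u)\Bigl(1-\sum\mu_jm_j\Bigr).
\]
By induction on types, each $R_A$ contains $(0,0,0)$ and is closed under suprema of chains, which handles recursion. The usual induction on terms now applies. For an abstraction, the extra condition $f\le f''$ holds because the first environment is below the third, and the coefficients of a denotation are monotone in the environment.
\end{proof}

\begin{lemma}\label{lem:close}
The triple $(\sem{M^u},\sem{N^u},\sem{M^u})$ is related. Hence $\delta(M^u,N^u)\le2\eta$.
\end{lemma}

\begin{proof}
Let $(h,h',h'')$ be related, and let $x,x',x''$ be the masses of a related triple of distributions. The conditions that compare the first and third components hold by Lemma~\ref{lem:fund} for $M^u$. By \eqref{eq:gap} and Lemma~\ref{lem:fund} for $N^u$, we have $M^u(h,x)\le N^u(h,x)\le N^u(h',x')$. It remains to prove
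\begin{equation}\label{eq:goal}
N^u(h',x')-M^u(h,x)\le\eps\bigl(1-M^u(h'',x'')\bigr).
\end{equation}

Put $y=x^2$. For $y\le z\le T(y)$, the triple $(\underline y,\underline{y+\eps(1-z)},\underline z)$ is in $R_\nat$. Therefore
\begin{equation}\label{eq:probe}
h'\ev{y+\eps(1-z)}-h\ev y\le\eps(1-h''\ev z).
\end{equation}
We use this for $z_1=T(y)$ and $z_2=(x'')^2$, which is allowed since $y\le z_2\le T(x)^2\le z_1$.

Let $s=1-x''$ and $\theta=\frac12(1-\eps)(1-x)$. Since $s\le1-x$, we have $2x+\eps s\le2-s-2\theta\le(1-\theta)(2-s)$. Also $x'\le x+\eps s$ and $1-z_2=s(2-s)$. Hence
\[
(x')^2\le y+\eps s(2x+\eps s)\le\theta\bigl(y+\eps(1-z_1)\bigr)+(1-\theta)\bigl(y+\eps(1-z_2)\bigr).
\]
As $h'\ev\cdot$ is non-decreasing and convex, \eqref{eq:probe} gives
\[
h'\ev{(x')^2}-h\ev y\le\eps\bigl(1-h''\ev{z_2}\bigr)-\eps\theta\bigl(h''\ev{z_1}-h''\ev{z_2}\bigr).
\]
Because $h\le h''$ coefficientwise, the function $h''\ev\cdot-h\ev\cdot$ is non-decreasing. So $h''\ev{z_1}-h''\ev{z_2}\ge g(h'',x)\ge g(h,x)$, and
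\begin{equation}\label{eq:main}
h'\ev{(x')^2}-h\ev{x^2}\le\eps\bigl(1-h''\ev{(x'')^2}\bigr)-\eps\theta\,g(h,x).
\end{equation}

Next, $S^+$ is the termination probability of a term. By Lemma~\ref{lem:fund} and \eqref{eq:gap},
\begin{equation}\label{eq:side}
S^+(h',x')-S^-(h,x)\le\eps\bigl(1-S^-(h'',x'')\bigr)+\tfrac12(1-x)\,g(h,x).
\end{equation}
Add \eqref{eq:main} and \eqref{eq:side} with weights $1-\eta$ and $\eta$. The coefficient of $\frac12(1-x)g(h,x)$ is $\eta-(1-\eta)\eps(1-\eps)$, which is negative for $\eps=2\eta\le1/4$. This proves \eqref{eq:goal}.

Finally, for a context $C$, apply Lemma~\ref{lem:fund} to $C[f]$ with a fresh variable $f$. We obtain $0\le\Pr(C[N^u])-\Pr(C[M^u])\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcf}]
Let $\eta=1/n$, and define $u_i\in(0,1)$ by $u_i^{2^i}=1/2$. Put $M_i=M^{u_i}$ and $N_i=N^{u_i}$. Then $\delta(M_i,N_i)\le2/n$ by Lemma~\ref{lem:close}. Let
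\[
C=[\cdot]_{n-1}\bigl(\cdots([\cdot]_1([\cdot]_0(\lambda x.x)))\cdots\bigr)\ \Omega .
\]
Let $f_0=f_0'$ be the identity, and put $f_{i+1}=\sem{M_i}(f_i)$ and $f_{i+1}'=\sem{N_i}(f_i')$. By induction on $i$, using \eqref{eq:gap}, we have $f_i'\ev p\ge f_i\ev p$ for all $p$. Also by induction, $f_i\ev p-(1-\eta)^ip^{2^i}$ is non-decreasing in $p$. Therefore
\[
f_i'\ev{u_i}-f_i\ev{u_i^2}\ge f_i\ev{u_i}-f_i\ev{u_i^2}\ge(1-\eta)^i\bigl(\tfrac12-\tfrac14\bigr).
\]
The differences $e_i=f_i'\ev0-f_i\ev0$ satisfy $e_0=0$ and
\[
e_{i+1}=(1-\eta)e_i+\tfrac\eta2\bigl(f_i'\ev{u_i}-f_i\ev{u_i^2}\bigr)\ge(1-\eta)e_i+\tfrac\eta8(1-\eta)^i .
\]
Hence $e_n\ge\frac18n\eta(1-\eta)^{n-1}=\frac18(1-\frac1n)^{n-1}>\frac1{22}$. This is the difference of termination probabilities in the statement.
\end{proof}

Thus in $\PPCF$ the sum bound given by the triangle inequality is optimal up to a constant, while in $\PA$ it can be replaced by a maximum (Corollary~\ref{cor:hybrid}).

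\section{Conclusions}

\paragraph{Contributions.}
We asked whether the context distance of a higher-order probabilistic language can be captured by a quantitative $\lambda$-theory. With local state it can, up to a universal constant, and the theory is generated by one axiom on coins, relative to contextual approximation. For probabilistic PCF it cannot, even up to uniform equivalence.

\paragraph{Related Work.}
Complete quantitative theories for first-order probabilistic choice are due to Mardare, Panangaden and Plotkin \cite{MPP}. The higher-order framework is that of \cite{DHLP}, which does not treat choice. Other metric accounts of higher-order programs keep track of copying in the types \cite{RP,Gav,DN,NS}.

Two works are closest to ours. Crubill\'e and Dal Lago \cite{CDL17} give sufficient conditions for trivialization, and they characterize the context distance of stateless calculi coinductively, on tuples of terms. Their characterization is exact, but it provides neither an axiomatization nor (NExp). Ehrhard \cite{Ehr} proves that PCS morphisms are Lipschitz on balls of radius $p<1$, with constant $1/(1-p)$, and deduces an upper bound for contexts that are made to diverge with probability $1-p$ at each use of the hole. Theorem~\ref{thm:equiv} concerns all contexts and gives bounds in both directions.

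The analytic tools are classical. Holomorphic maps are non-expansive for the Kobayashi distance \cite{Kob}, the triangle inequality on convex domains is Lempert's \cite{Lem}, and the comparison with affine discs is familiar from convex domains \cite{Gra}. Theorem~\ref{thm:trivial} is an analogue of the description of Gleason parts of a uniform algebra \cite{Gam}. Complex analytic functions on unit balls were used in semantics by Girard \cite{Gir}. Lemma~\ref{lem:finite} is a metric refinement of the factorization of a probabilistic strategy through a deterministic one \cite{DH}. The coupling theorem of Lanzenberger and Maurer \cite{LM} plays a similar role for the statistical distance of interactive systems. The use of logical relations of higher arity to limit the power of PCF contexts goes back to Sieber \cite{Sie}.

\paragraph{Perspectives.}
We have not tried to optimize the constant $12$. The proof of Theorem~\ref{thm:equiv} only needs a PCS interpretation whose defining inequalities are realized by tests in the language, so it is natural to look for versions with call-by-value, control, or higher-order store. For the stateless calculi, we do not have an axiomatization of the theories of Corollary~\ref{cor:pure}. We also leave open whether Theorem~\ref{thm:pcf} holds for the untyped probabilistic $\lambda$-calculus.

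\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{AM} S.~Abramsky and G.~McCusker. Linearity, sharing and state: a fully abstract game semantics for Idealized Algol with active expressions. In \emph{Algol-like Languages}, vol.~2. Birkh\"auser, 1997.
\bibitem{CP} P.~Clairambault and H.~Paquet. Fully abstract models of the probabilistic $\lambda$-calculus. In \emph{CSL}, 2018.
\bibitem{CDL15} R.~Crubill\'e and U.~Dal Lago. Metric reasoning about $\lambda$-terms: the affine case. In \emph{LICS}, 2015.
\bibitem{CDL17} R.~Crubill\'e and U.~Dal Lago. Metric reasoning about $\lambda$-terms: the general case. In \emph{ESOP}, 2017. Long version: arXiv:1701.05521.
\bibitem{DN} F.~Dahlqvist and R.~Neves. A complete $\mathcal V$-equational system for graded $\lambda$-calculus. In \emph{MFPS}, 2023.
\bibitem{DHLP} U.~Dal Lago, F.~Honsell, M.~Lenisa, and P.~Pistone. On quantitative algebraic higher-order theories. In \emph{FSCD}, 2022. arXiv:2204.13654.
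\bibitem{DE} V.~Danos and T.~Ehrhard. Probabilistic coherence spaces as a model of higher-order probabilistic computation. \emph{Inf. Comput.}, 209(6), 2011.
\bibitem{DH} V.~Danos and R.~Harmer. Probabilistic game semantics. \emph{ACM Trans. Comput. Log.}, 3(3), 2002.
\bibitem{Ehr} T.~Ehrhard. Differentials and distances in probabilistic coherence spaces. \emph{Log. Methods Comput. Sci.}, 18(3), 2022.
\bibitem{EPT} T.~Ehrhard, M.~Pagani, and C.~Tasson. Full abstraction for probabilistic PCF. \emph{J. ACM}, 65(4), 2018.
\bibitem{Gam} T.~W. Gamelin. \emph{Uniform Algebras}. Prentice-Hall, 1969.
\bibitem{Gav} F.~Gavazzo. Quantitative behavioural reasoning for higher-order effectful programs: applicative distances. In \emph{LICS}, 2018.
\bibitem{Gir} J.-Y. Girard. Coherent Banach spaces: a continuous denotational semantics. \emph{Theoret. Comput. Sci.}, 227, 1999.
\bibitem{Gra} I.~Graham. Sharp constants for the Koebe theorem and for estimates of intrinsic metrics on convex domains. In \emph{Proc. Sympos. Pure Math.}, vol.~52, part~2. AMS, 1991.
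\bibitem{Kob} S.~Kobayashi. \emph{Hyperbolic Complex Spaces}. Springer, 1998.
\bibitem{LM} D.~Lanzenberger and U.~Maurer. Coupling of random systems. In \emph{TCC}, 2020.
\bibitem{Lem} L.~Lempert. La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule. \emph{Bull. Soc. Math. France}, 109, 1981.
\bibitem{LP} T.~Leventis and M.~Pagani. Strong adequacy and untyped full-abstraction for probabilistic coherence spaces. In \emph{FoSSaCS}, 2019.
\bibitem{MPP} R.~Mardare, P.~Panangaden, and G.~Plotkin. Quantitative algebraic reasoning. In \emph{LICS}, 2016.
\bibitem{NS} R.~Neves and B.~Salgado. Quantalic lambda-calculus and additive disjunction. arXiv:2608.06120, 2026.
\bibitem{RP} J.~Reed and B.~C. Pierce. Distance makes the types grow stronger: a calculus for differential privacy. In \emph{ICFP}, 2010.
\bibitem{Rud} W.~Rudin. \emph{Real and Complex Analysis}. McGraw-Hill, third edition, 1987.
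\bibitem{Sie} K.~Sieber. Reasoning about sequential functions via logical relations. In \emph{Applications of Categories in Computer Science}. Cambridge University Press, 1992.
\end{thebibliography}

\end{document}
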